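\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand\defn[1]{{\bf #1}}
\newcommand\git{/\!\!/}
\newcommand\FF{{\mathbb F}}
\newcommand\calU{{\mathcal U}}
\newcommand\St{{\mathrm{St}}}
\newcommand\st{{\mathsf{st}}}
\newcommand\Id{{\mathrm{Id}}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\begin{document}

\title[A Frobenius splitting for character varieties]{A Frobenius splitting for the\\ character varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex character varieties of closed surfaces of genus at least two have rational singularities. In characteristic $p$, the corresponding statement has been available only for unspecified large $p$. We show that these varieties are normal and Frobenius split for every connected reductive group and every $p$. They are strongly $F$-regular, hence Cohen--Macaulay, when $p$ does not divide the order of the Weyl group; for $GL_n$ and $SL_n$ it is enough that $p\nmid n$. The proof rests on a commutator formula for the first Frobenius kernel, in which only the Steinberg character survives. The same formula splits the relative character varieties of punctured surfaces.
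\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Statement of results}\label{sec:intro}

Frobenius's \defn{commutator formula} describes the values of the word
$\mu=[A_1,B_1]\cdots[A_g,B_g]$ on a finite group $\Gamma$. For any function $\phi$ on $\Gamma$,
\[
\sum_{x\in\Gamma^{2g}}\phi(\mu(x))=\sum_{y\in\Gamma}\phi(y)\sum_{\psi\in\mathrm{Irr}\,\Gamma}\left(\frac{|\Gamma|}{\psi(1)}\right)^{2g-1}\psi(y).
\]
Modulo a prime $p$, the only characters that contribute are those of the simple projective modules. Here we prove a counterpart for Frobenius kernels, and use it to control the singularities of character varieties in characteristic $p$.

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a simply connected semisimple group over $k$, of dimension $d$ and rank $r$, with maximal torus $T$, weight lattice $X$ and Weyl group $W$. We identify the ring $k[G]^G$ of \defn{class functions} with $k[T]^W$; it is a polynomial ring in the fundamental Weyl characters \cite{St}. The \defn{toric splitting} $\sigma_T\colon k[T]\to k[T]^p$ is the linear map that keeps the monomials $e^\lambda$ with $\lambda\in pX$ and discards the others. With $\rho$ the half-sum of the positive roots and $s$ a class function, put
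\[
\Delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha}),\qquad \chi=\Delta^{p-1},\qquad \kappa(s)=\sigma_T(s\Delta)/\Delta^p .
\]
By Weyl's formula, $\chi$ is the character of the Steinberg module, viewed as a $k$-valued class function. It is nonzero exactly on the regular semisimple elements.

The first Frobenius kernel $G_1$ has an invariant integral, which we normalize in Lemma~\ref{lem:schur}. It defines a \defn{trace}
\[
\Tr\colon k[G^n]\to k[G^n]^p,\qquad (\Tr f)(x)=\int_{u\in G_1^n}f(xu).
\]
If $\gamma$ is a word, or any morphism to $G$, we write $\phi(\gamma)$ for the pullback of $\phi\in k[G]$.

\begin{Proposition}\label{prop:formula}
Let $w=[A_1,B_1]\cdots[A_g,B_g]\,C_1\cdots C_m\colon G^{2g+m}\to G$, where $2g+m\geq2$. For all $\phi\in k[G]$ and all class functions $s_1,\dots,s_m$,
\[
\Tr\Big(\phi(w)\prod_{j}s_j(C_j)\Big)=\Tr(\chi\phi)(w)\,\prod_{j}\kappa(s_j)(C_j).
\]
\end{Proposition}

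For $g\geq2$ and a central element $z\in G(k)$, let $Z\subseteq G^{2g}$ be the scheme-theoretic fiber $\mu^{-1}(z)$. The \defn{character variety} is its quotient by conjugation,
\[
M=Z\git G=\operatorname{Spec}k[Z]^G .
\]
When $z=1$ this is $\Hom(\pi_1\Sigma_g,G)\git G$, with $\Sigma_g$ the closed orientable surface of genus $g$. The \defn{standard curves} are the words $A_1$ and $[A_1,B_1]\cdots[A_j,B_j]$ for $0<j<g$.

\subsection*{Example: $G=SL_2$}
The once-punctured torus shows what to expect. The invariants of a pair $(A,B)$ are the polynomials in the traces $x_1,x_2,x_3$ of $A,B,AB$. Fixing the trace of $[A,B]$ gives a cubic surface
\[
F=x_1^2+x_2^2+x_3^2-x_1x_2x_3-c=0 .
\]
The top-degree term of $F^{p-1}$ is $(x_1x_2x_3)^{p-1}$, so this surface is Frobenius split for all $p$ and $c$ by Fedder's criterion \cite{Fe}. For $p=2$ and $c=0$ we have $F\cdot(x_1,x_2,x_3)\subseteq(x_1^2,x_2^2,x_3^2)$, and the surface is not strongly $F$-regular. So we should expect a splitting at every prime, and $F$-regularity only away from a few.

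\medskip
Call $p$ \defn{tame} for a root system if $p\nmid n$ for each component of type $A_{n-1}$, and $p$ does not divide the order of the Weyl group of any other component.

\begin{Theorem}\label{thm:main}
Let $g\geq2$, and let $p$ be any prime.
\begin{enumerate}
\item $Z$ is a normal irreducible local complete intersection of dimension $(2g-1)d$. The function $\chi(\gamma)$ is nonzero on $Z$ when $\gamma$ is a standard curve or $A_2$, and the locus $\chi(A_1)=\chi(A_2)=0$ has codimension at least $2$.
\item $M$ is normal and Frobenius split.
\item If $p$ is tame, then $M$ is strongly $F$-regular, hence Cohen--Macaulay.
\item Let $G'$ be any connected reductive group over $k$. Every connected component of $\Hom(\pi_1\Sigma_g,G')_{\mathrm{red}}\git G'$ is normal and Frobenius split, and is strongly $F$-regular if $p$ is tame for $G'$.
\item There is a $k[M]^p$-linear map $\sigma\colon k[M]\to k[M]^p$ such that
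\[
\sigma(s(\gamma))=\sigma_T(s)(\gamma)
\]
for every class function $s$ and every standard curve $\gamma$. It commutes with every automorphism of the free group on the $A_i,B_i$ that fixes the word $\mu$.
\end{enumerate}
\end{Theorem}

The main point is (5), whose proof uses (1) and Proposition~\ref{prop:formula}. Taking $s=1$ gives (2), a more careful choice of $s$ gives (3), and (4) follows by an isogeny. For $z=1$, part (5) says that the splitting is invariant under the mapping class group, and is toric along every essential simple closed curve.

Over $\mathbb C$, rational singularities were proved by Aizenbud and Avni in large genus \cite{AA}. For all $g\geq2$ they were proved by Budur \cite{Bu} and Bellamy--Schedler \cite{BS} in type $A$, and by Herbig, Schwarz and Seaton in general \cite{HSS}. Reduction modulo $p$ and \cite{Ha,MS} then give (3) for $p$ beyond an unspecified bound depending on $G$ and $g$. In arbitrary characteristic, Liebeck and Shalev \cite{LiS} found the dimension of the representation variety and counted its top-dimensional components; our proof of (1) extends their method. We know of no earlier splitting or $F$-regularity theorem for these varieties with an explicit set of primes. Related results include the splitting of moduli of rank two bundles \cite{MR}, the $F$-regularity of certain rings of linear invariants \cite{Has}, and the log Calabi--Yau property of complex character varieties \cite{Wh,AB,Su}.

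Our second result concerns a surface of genus $g\geq0$ with $m+1$ punctures. Its fundamental group is free, with boundary loops $C_1,\dots,C_m$ and $w^{-1}$. The \defn{relative character varieties} are the scheme-theoretic fibers of
\[
(C_1,\dots,C_m,w)\colon\ G^{2g+m}\git G\longrightarrow (T/W)^{m+1}.
\]

\begin{Proposition}\label{prop:punctured}
If $2g+m\geq2$, then every relative character variety is Frobenius split, and in particular reduced, in every characteristic $p>0$.
\end{Proposition}

\begin{remark}
We do not know whether tameness is necessary in (3). Also, $Z$ itself need not be split. For $SL_2$ and $p=2$, all commutators in $G_1$ are central, so Fedder's criterion fails at the trivial representation in every genus.
\end{remark}

Here is the idea of the construction. The natural trace on $Z$ kills all invariant functions, because it contains a factor of ``the order of $G_1$'', which is zero. Schur orthogonality for the Steinberg module lets us divide by this factor wherever some loop has regular semisimple holonomy. The quotient does not depend on the loop, so it extends over $Z$, and Proposition~\ref{prop:formula} evaluates it.

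Several ingredients have a history. The use of the Steinberg module to produce splittings is classical; see \cite{BK,KLT}. The identity $\kappa(\chi s)=\sigma_T(s)$ is the character form of Frobenius contraction \cite{GK}. Commutator formulas for semisimple Hopf algebras appear in \cite{CW}. Lemma~\ref{lem:socle} builds on the fact that Higman's trace takes values in the socle \cite{LT}.

\section{Frobenius splittings and Frobenius kernels}\label{sec:kernels}

A \defn{Frobenius splitting} of a $k$-algebra $R$ is an additive map $\varphi\colon R\to R$ with $\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. A split ring is reduced, and $\varphi$ descends to $R/I$ whenever $\varphi(I)\subseteq I$ \cite{BK}. For reduced $R$, giving $\varphi$ is the same as giving the $R^p$-linear retraction $\sigma\colon R\to R^p$, $\sigma(a)=\varphi(a)^p$.

A finitely generated $k$-domain $R$ is \defn{strongly $F$-regular} if for each nonzero $c\in R$ there are $\ell\geq1$ and an additive map $\theta\colon R\to R$ with $\theta(a^{p^\ell}b)=a\theta(b)$ and $\theta(c)=1$. We use two facts from \cite[Theorems 3.1 and 3.3]{HH}.
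\begin{enumerate}
\item[(F1)] Strongly $F$-regular rings are normal and Cohen--Macaulay. Direct summands of regular rings, or of strongly $F$-regular rings, are strongly $F$-regular.
\item[(F2)] If $c\neq0$ and $R[c^{-1}]$ is strongly $F$-regular, then it suffices to find $\theta$ for this one $c$.
\end{enumerate}

Our reference for Frobenius kernels is \cite{Ja}. We have $k[G_1]\cong k[t_1,\dots,t_d]/(t_1^p,\dots,t_d^p)$, and $G_1$-modules are modules over the dual algebra $\calU=k[G_1]^*$. The letters $u,v$ denote points of $G_1$ with values in arbitrary $k$-algebras; we also regard them as elements of $\calU$ with scalars extended. The group $G_1$ fixes all $p$th powers of functions on any $G$-variety. Conversely, a function on $G$ fixed by right translation under $G_1$ is a $p$th power.

Up to scale there is one nonzero left-invariant linear form $\int$ on $k[G_1]$, and the pairing $\int ff'$ is nondegenerate. The socle of $k[G_1]$ is a line, so it has a generator $\delta$ with
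\[
\int_u f(u)\delta(u)=f(1)\qquad\text{for all }f\in k[G_1].
\]
Since $G$ has no nontrivial characters, $\int$ and $\delta$ are invariant under conjugation by $G$. Hence $\int$ is also right-invariant. Inversion multiplies $\delta$ by $(-1)^{(p-1)d}=1$, so it too preserves $\int$. We write $\int_{x\in aG_1}f(x)$ for $\int_uf(au)$.

These properties show that $\Tr$ takes values in $p$th powers, is linear over $p$th powers, and commutes with conjugation. They also show that $\Tr$ commutes with the Nielsen moves on $G^n$: permuting the coordinates, inverting one, and $(x,y)\mapsto(xy,y)$. So it commutes with all automorphisms of the free group.

The \defn{Steinberg module} $\st\colon G\to GL(\St)$ is the simple module of highest weight $(p-1)\rho$. It is self-dual, so $\chi(x^{-1})=\chi(x)$. Over $G_1$ it is simple, projective and injective \cite[II.3.18, II.10.2]{Ja}. It is the only simple projective $G_1$-module: such a module is free over the Frobenius kernel of a maximal unipotent subgroup, which forces its restricted highest weight to be $(p-1)\rho$.

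Call a module \defn{Steinberg-free} if $\St$ is not among its $G_1$-composition factors. A finite-dimensional $G_1$-module is uniquely the direct sum of an $\St$-isotypic module and a Steinberg-free one. By uniqueness, every finite-dimensional $G$-module decomposes over $G$ as
\begin{equation}\label{eq:decomp}
(\St\otimes E)\oplus V,\qquad\text{$G_1$ acting trivially on $E$, and $V$ Steinberg-free.}
\end{equation}

\begin{Lemma}\label{lem:schur}
The integral can be scaled so that the following hold for every $a\in G(k)$, all integrals being over $x\in aG_1$.
\begin{enumerate}
\item $\int\st(x)\,\theta\,\st(x)^{-1}=\tr(\theta)\,\Id$ for $\theta\in\End(\St)$.
\item $\int\chi(x)\,\st(x)=\int\chi(x)\,\st(x)^{-1}=\Id$.
\item If $V$ is a Steinberg-free $G$-module, then $\int x$ acts as zero on $\St\otimes V$.
\item For a class function $s$, $\kappa(s)$ is a class function and $\int s(x)\,\st(x)=\kappa(s)(a)\,\Id$.
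\end{enumerate}
\end{Lemma}

\begin{proof}
The element $\int_uu\in\calU$ maps every $G_1$-module into its invariants. This proves (3), because $(\St\otimes V)^{G_1}=\Hom_{G_1}(\St,V)=0$.

For (1) we may take $a=1$. By Schur's lemma the integral is a scalar. This scalar is an invariant linear function of $\theta$, hence a multiple of $\tr\theta$. Now $\int_uu$ maps $\calU$ onto its invariants, so it does the same for any projective module, such as $\End(\St)$. Thus the multiple is nonzero, and we scale it to $1$.

In matrix entries, (1) says that $\int\st(x)_{ij}\,\st(x^{-1})_{j'i'}$ is $1$ if $(i,j)=(i',j')$ and $0$ otherwise. Taking the trace in either factor gives (2).

For (4) we may take $s=\chi_\lambda$, the character of the induced module $\nabla(\lambda)$, since these form a basis of $k[T]^W$. Then $\chi_\lambda\Delta$ is the alternating sum over the $W$-orbit of $e^{\lambda+\rho}$. If $\lambda+\rho\in pX$, write $\lambda+\rho=p(\nu+\rho)$ with $\nu$ dominant. Then $\chi_\lambda=\chi\cdot\chi_\nu^p$ and $\kappa(\chi_\lambda)=\chi_\nu^p$, so (2) applies.

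Otherwise $\kappa(\chi_\lambda)=0$. The module $\nabla(\lambda)$ has simple socle, so it is indecomposable. It is not of the form $\St\otimes E$, whose maximal weights lie in $(p-1)\rho+pX$. So it is Steinberg-free by \eqref{eq:decomp}, and the integral vanishes by (3).
\end{proof}

We use this normalization of $\int$, and the corresponding $\delta$, throughout.

\section{The splitting}\label{sec:splitting}

Fix a basis of $\St$ and let $\eta(x)=\st(x)_{11}$. The next lemma carries out the division described in \S\ref{sec:intro}. Here $G$ acts on itself by conjugation.

\begin{Lemma}\label{lem:divide}
Let $Y$ be a normal irreducible affine $G$-variety and $R=k[Y]^G$. Let $\tau\colon k[Y]\to k[Y]^p$ be $G$-equivariant and $k[Y]^p$-linear, and extend it $k(Y)^p$-linearly to $k(Y)$. Suppose there are equivariant maps $\gamma_1,\gamma_2\colon Y\to G$ such that $\chi(\gamma_1),\chi(\gamma_2)$ are nonzero and their common zero locus has codimension at least $2$. Then
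\[
\tau^\flat(f)=\tau\big(f\,\eta(\gamma)/\chi(\gamma)\big)
\]
defines an $R^p$-linear map $R\to R^p$, which is the same for all equivariant $\gamma\colon Y\to G$ with $\chi(\gamma)\neq0$.
\end{Lemma}

\begin{proof}
The action of $G_1$ on $k[Y]$ is linear over $p$th powers, so it extends to $k(Y)$. Put $\Lambda f=\int_uu\cdot f$. As $\tau$ is equivariant and its values are $p$th powers, $\tau(u\cdot f)=\tau(f)$. Therefore
\[
\tau(f\,\Lambda f')=\int_u\tau\big(f\,(u\cdot f')\big)=\int_u\tau\big((u^{-1}\cdot f)\,f'\big)=\tau\big((\Lambda f)\,f'\big)
\]
for all $f,f'\in k(Y)$. If $f\in R$ and $\Lambda h=\Lambda h'=1$, it follows that
\[
\tau(fh)=\tau(fh\,\Lambda h')=\tau\big(\Lambda(fh)\,h'\big)=\tau(fh').
\]
By Lemma~\ref{lem:schur}(1), $h=\eta(\gamma)/\chi(\gamma)$ satisfies $\Lambda h=1$. So $\tau^\flat(f)$ is independent of $\gamma$. Every $G(k)$-translate of $h$ satisfies the same equation, so $\tau^\flat(f)$ is $G$-invariant.

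Finally,
\[
\tau^\flat(f)=\tau\big(f\,\eta(\gamma_i)\chi(\gamma_i)^{p-1}\big)\big/\chi(\gamma_i)^p\qquad(i=1,2).
\]
Hence the $p$th root of $\tau^\flat(f)$ is regular outside a set of codimension at least $2$. By normality it lies in $R$.
\end{proof}

We now assume Proposition~\ref{prop:formula} and Theorem~\ref{thm:main}(1). Their proofs in \S\ref{sec:proofs} do not use this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}(5) and (2)]
Let $\zeta$ be the scalar by which $z$ acts on $\St$. Choose $\tilde\delta\in k[G]$ with $\tilde\delta(zu)=\delta(u)$ for $u\in G_1$. For $f\in k[Z]$ with lift $\tilde f\in k[G^{2g}]$, put
\[
\Tr_Z(f)=\zeta^{-1}\,\Tr\big(\tilde f\,\tilde\delta(\mu)\big)\big|_Z .
\]
Let $I$ be the ideal of $Z$, and $I^{[p]}$ the ideal generated by the $p$th powers of its elements. Since $\delta$ lies in the socle, $I\,\tilde\delta(\mu)\subseteq I^{[p]}$. Changing $\tilde\delta$ changes $\tilde\delta(\mu)$ by an element of $I^{[p]}$. As $\Tr(I^{[p]})\subseteq I$, the map $\Tr_Z$ depends on neither lift. It is $k[Z]^p$-linear, and it is $G$-equivariant because $\delta$ is invariant under conjugation.

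By Theorem~\ref{thm:main}(1), Lemma~\ref{lem:divide} applies with $\gamma_i=A_i$. Define $\sigma=\Tr_Z^\flat$. An automorphism of the free group that fixes $\mu$ commutes with $\Tr_Z$ and only changes the choice of $\gamma$ in the lemma. So it commutes with $\sigma$.

We claim that for a standard curve $\gamma$ and $\phi\in k[G]$,
\begin{equation}\label{eq:star}
\Tr_Z(\phi(\gamma))=\Tr(\chi^2\phi)(\gamma).\tag{$*$}
\end{equation}
Since $Z$ is reduced, we may check this at $k$-points.

First let $\gamma=[A_1,B_1]\cdots[A_j,B_j]$. Write $\mu=\gamma\mu'$, and consider a point of $Z$ where $\gamma=c$, so that $\mu'=c^{-1}z$. The words $\gamma$ and $\mu'$ involve disjoint sets of variables. Applying Proposition~\ref{prop:formula} with $m=0$ to each set, we find that the left side of \eqref{eq:star} is
\[
\zeta^{-1}\int_{x\in cG_1}\int_{y\in c^{-1}zG_1}\chi(x)\chi(y)\,\phi(x)\,\tilde\delta(xy)
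=\zeta^{-1}\int_{x\in cG_1}\chi(x)\chi(x^{-1}z)\,\phi(x).
\]
This equals the right side, because $\chi(x^{-1}z)=\zeta\chi(x)$.

Now let $\gamma=A_1$, and consider a point where $(A_1,B_1)=(a,b)$. Integrating out $A_2,\dots,B_g$ in the same way leaves
\[
\int_{x\in aG_1}\phi(x)\int_{y\in bG_1}\chi(xyx^{-1}y^{-1}).
\]
By Lemma~\ref{lem:schur}(1) the inner integral is $\chi(x)\chi(x^{-1})=\chi(x)^2$. This proves \eqref{eq:star}.

By linearity over $p$th powers, \eqref{eq:star} also holds for $\phi\in k[G][\chi^{-1}]$. Take $\phi=s\eta/\chi$ and use Lemma~\ref{lem:schur}(4):
\[
\sigma(s(\gamma))=\Tr(\chi s\,\eta)(\gamma)=\kappa(\chi s)(\gamma).
\]
Here $\kappa(\chi s)=\sigma_T(s\Delta^p)/\Delta^p=\sigma_T(s)$, which proves (5). In particular $\sigma(1)=1$, so $M$ is split. It is normal because $Z$ is.
\end{proof}

\section{The remaining proofs}\label{sec:proofs}

Regard $\delta$ as a linear form on $\calU$. The bilinear form $\delta(yy')$ is symmetric, since $\delta$ is invariant under conjugation. Given a basis $(x_i)$ of $\calU$, write
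\[
\int_uu\otimes u^{-1}=\sum_ix_i\otimes y_i .
\]
The identity $\int_uu\,\delta(u^{-1}v)=v$ says that $\sum_ix_i\,\delta(y_iy)=y$ for all $y\in\calU$. So the form is nondegenerate, and $(y_i)$ is the dual basis.

Let $J$ be the Jacobson radical of $\calU$ and let $S=J^\perp$. Both are ideals stable under conjugation by $G(k)$. Moreover $JS=0$, because $\delta(\calU JS)=\delta(JS)=0$.

\begin{Lemma}\label{lem:socle}
Let $a,b\in G(k)$ and let $s$ be a class function.
\begin{enumerate}
\item $S^2$ annihilates every finite-dimensional Steinberg-free module.
\item $\int_us(au)\,u\in S$.
\item $\int_u\int_v(b^{-1}ub)\,v\,u^{-1}\,(a^{-1}v^{-1}a)\in S^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $JS=0$, the ideal $S$ maps every module into its socle. Let $L\neq\St$ be simple, with projective cover $P$. Then $P$ is indecomposable and not simple. Its socle is therefore a proper submodule, and lies in the unique maximal submodule $\ker(P\to L)$. Hence $SL=0$. If $V$ is Steinberg-free, then $SV$ is a direct sum of such modules $L$, so $S^2V=0$.

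(2) We may take $s$ to be the character of a $G$-module $V$. Let $y\mapsto y^*$ be the antipode of $\calU$, which preserves $J$. Since $\int_us(au)\delta(vu)=s(av^{-1})$, the element in (2) pairs with $y\in\calU$ to give $\tr_V(ay^*)$. For $y\in J$ the operator $ay^*$ maps $J^iV$ into $J^{i+1}V$, so its trace is zero.

(3) Let $\alpha,\beta$ be the automorphisms of $\calU$ given by conjugation by $a^{-1},b^{-1}$. Put $\Theta(y)=\sum_i\beta(x_i)\,y\,y_i$. The element in (3) is $\sum_i\Theta(x_i)\,\alpha(y_i)$. We have
\[
\delta\big(\Theta(y)y'\big)=\sum_i\delta\big(y_i\,y'\beta(x_i)y\big)=\tr_{\calU}\big(x\mapsto y'\beta(x)y\big).
\]
If $y$ or $y'$ lies in $J$, this operator maps $J^i$ into $J^{i+1}$ and has trace zero. Therefore $\Theta(J)=0$ and $\Theta(\calU)\subseteq S$. Choose $(x_i)$ to contain a basis of $J$. The members of that basis contribute nothing to the sum, and for every other index $y_i\in J^\perp=S$.
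\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
We compare the two sides at a $k$-point $(a_i,b_i,c_j)$, at which $w$ takes the value $c$. We may assume that $\phi$ is a matrix coefficient of a finite-dimensional $G$-module. The two sides are then the corresponding coefficients of the operators
\[
\prod_i\Big(\int_u\int_v[a_iu,b_iv]\Big)\prod_j\Big(\int_us_j(c_ju)\,c_ju\Big)
\qquad\text{and}\qquad
\prod_j\kappa(s_j)(c_j)\int_{x\in cG_1}\chi(x)\,x .
\]
By \eqref{eq:decomp} there are two cases.

Suppose the module is $\St\otimes E$. On $\St$, Lemma~\ref{lem:schur}(1) and (2) give
\[
\int_{x\in a_iG_1}\int_{y\in b_iG_1}\st(x)\st(y)\st(x)^{-1}\st(y)^{-1}=\int_{y\in b_iG_1}\chi(y)\,\st(y)^{-1}=\Id .
\]
Since $G_1$ acts trivially on $E$, Lemma~\ref{lem:schur}(2) and (4) show that both operators equal $\prod_j\kappa(s_j)(c_j)\cdot(\Id\otimes c)$.

Suppose the module is Steinberg-free. The second operator is zero by Lemma~\ref{lem:schur}(3). If $g\geq1$, the first is zero by Lemma~\ref{lem:socle}(1) and (3), because
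\[
[au,bv]=ab\cdot(b^{-1}ub)\,v\,u^{-1}\,(a^{-1}v^{-1}a)\cdot a^{-1}b^{-1}.
\]
If $g=0$, then $m\geq2$. By Lemma~\ref{lem:socle}(2) the product of the first two factors lies in $c_1S\,c_2S=c_1c_2S^2$, and again acts as zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A Coxeter element $w_c$ fixes no nonzero weight, so $t\mapsto w_c(t)t^{-1}$ maps $T$ onto $T$. Thus every element of $T$ is a commutator. We can therefore prescribe any one of $A_1$, $A_2$, $[A_1,B_1]$ to be a regular element of $T$, solve $\mu=z$ using one other handle, and put the identity in the remaining places. In the case of $[A_1,B_1]$ we use the last handle. This proves the nonvanishing assertions.

Both $Z$ and $\chi$ factor over the simple factors of $G$, and nonzero functions on two different factors of $Z$ vanish together in codimension at least $2$. So we may assume that $G$ is simple.

We count points over fields $\FF_q$ over which the varieties below and all their components are defined, and read off dimensions from the Lang--Weil estimates. Let $\Gamma$ be a finite group with $z$ in its center, and let $D\subseteq\Gamma$ be a union of conjugacy classes. Put
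\[
\langle\psi\rangle_D=|\Gamma|^{-1}\sum_{a\in D}|\psi(a)|^2\in[0,1]\qquad(\psi\in\mathrm{Irr}\,\Gamma).
\]
By orthogonality, $\sum_\psi\langle\psi\rangle_D$ is the number of classes in $D$. Also $\sum_{a\in D,\,b\in\Gamma}[a,b]$ acts in the representation $\psi$ by the scalar $|\Gamma|^2\langle\psi\rangle_D/\psi(1)^2$. So the number of solutions of $\mu=z$ with $A_1,A_2\in D$ is
\begin{equation}\label{eq:count}
|\Gamma|^{2g-1}\sum_\psi\frac{\psi(z^{-1})}{\psi(1)}\cdot\frac{\langle\psi\rangle_D^2}{\psi(1)^{2g-2}} .
\end{equation}
We need two estimates for large $q$.
\begin{enumerate}
\item[(a)] The nontrivial irreducible characters of $G(\FF_q)$ have degree at least a positive constant times $q^r$ \cite{LaS}.
\item[(b)] If $H$ is connected reductive and $D$ is the preimage of an $r'$-dimensional closed subset of $H\git H$, then $D(\FF_q)$ consists of $O(q^{r'})$ classes of $H(\FF_q)$.
\end{enumerate}
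To see (b), note that each fiber of $H\to H\git H$ is a finite union of conjugacy classes, by Jordan decomposition and \cite{Lu}. So the variety of commuting pairs in $D\times H$ has dimension at most $\dim H+r'$. Its number of points is $|H(\FF_q)|$ times the number of classes.

Apply \eqref{eq:count} with $D=\Gamma=G(\FF_q)$. It gives $|Z(\FF_q)|=|\Gamma|^{2g-1}(1+O(q^{-r}))$. So $Z$ has dimension $(2g-1)d$, with exactly one component of that dimension. A fiber of $G^{2g}\to G$ has no smaller component. Hence $Z$ is an irreducible local complete intersection.

Next let $D$ be the zero set of $\chi$ in $\Gamma$. The trivial character contributes $(|D|/|\Gamma|)^2=O(q^{-2})$ to the sum in \eqref{eq:count}. By (a) and (b) the others contribute $O(q^{-2r}q^{r-1})$, which is also $O(q^{-2})$. This proves the codimension assertion.

For normality it now suffices, by Serre's criterion, to bound the set of singular points at which $A_1$ or $A_2$ is regular semisimple. The cokernel of $d\mu$ at a point of $Z$ is $H^2(\pi_1\Sigma_g,\mathfrak g)$, which is Poincar\'e dual to $H^0(\pi_1\Sigma_g,\mathfrak g^*)$, as in \cite{Go}. So at a singular point all the $A_i,B_i$ fix some nonzero $\xi\in\mathfrak g^*$. After conjugating, one of them is a regular element of $T$. Then $\xi$ lies in the zero weight space $\mathfrak t^*=X\otimes k$.

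Let $H$ be the reduced stabilizer of $\xi$, and $W_\xi$ its stabilizer in $W$. The root subgroup $U_\alpha$ fixes $\xi$ exactly when $\langle\xi,\alpha^\vee\rangle=0$. Hence
\begin{equation}\label{eq:stab}
H=\big\langle\,T,\ \ U_\alpha\text{ with }\langle\xi,\alpha^\vee\rangle=0,\ \text{ representatives of }W_\xi\,\big\rangle .
\end{equation}
There are finitely many such subgroups. The roots of $H$ are closed under negation, so $H^\circ$ is reductive.

Put $d'=\dim G/H$. The coroots span $\mathfrak t$, so $H$ misses some pair $U_{\pm\alpha}$, and $d'\geq2$. As $G$ is simple, $T$ acts on $G/H$ with finite kernel, so $d'\geq r$.

The group $H(\FF_q)$ has at most $[H:H^\circ]$ times as many classes as $H^\circ(\FF_q)$, so it has $O(q^r)$ classes by (b). Then \eqref{eq:count} gives $\dim(Z\cap H^{2g})\leq(2g-1)\dim H+r$. The union of the conjugates of $Z\cap H^{2g}$ has dimension at most $d'$ more than this. Its codimension in $Z$ is therefore at least
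\[
(2g-2)d'-r\ \geq\ 2d'-r\ \geq\ 2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $R=k[M]$ and $\gamma=[A_1,B_1]$. We will find a class function $s$ such that
\begin{enumerate}
\item[(i)] $R[s(\gamma)^{-1}]$ is a direct summand of a smooth $k$-algebra;
\item[(ii)] $s$ has a nonzero coefficient $a$ at a weight $\lambda$ whose orbit $W\lambda$ has size prime to $p$.
\end{enumerate}
Suppose we have such an $s$. Put
\[
s'=\frac{1}{a\,|W\lambda|}\sum_{\nu\in W\lambda}e^{-\nu},
\]
so that $ss'$ is a class function with constant term $1$. Let $\varphi=\sigma^{1/p}$ and $\varphi_T=\sigma_T^{1/p}$. For large $\ell$, no nonzero weight of $ss'$ lies in $p^\ell X$, so $\varphi_T^\ell(ss')=1$. By part (5), the map $f\mapsto\varphi^\ell(s'(\gamma)f)$ sends $s(\gamma)$ to $1$. Then $R$ is strongly $F$-regular by (i), (F1) and (F2).

Conditions (i) and (ii) are preserved under products of groups, so we may assume that $G$ is simple. Write $Z_s\subseteq Z$ for the locus $s(\gamma)\neq0$, so that $R[s(\gamma)^{-1}]=k[Z_s]^G$.

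\emph{Case 1: $G=SL_n$ and $p\nmid n$.} Take
\[
s(x)=\prod_{i=1}^{n-1}\det(1-\wedge^ix),\qquad\text{that is,}\qquad s=\prod_I(1-e^{\varepsilon_I}).
\]
Here $I$ runs over the nonempty proper subsets of $\{1,\dots,n\}$, and $\varepsilon_I=\sum_{i\in I}\varepsilon_i$. The cocharacter $(1,\dots,1,1-n)$ is positive on $\varepsilon_I$ if $n\notin I$, and negative if $n\in I$. So $\lambda=\sum_{I\not\ni n}\varepsilon_I$ occurs in $s$ with coefficient $\pm1$. Its orbit has size $n$, which gives (ii).

If $A_1$ and $B_1$ preserve a nonzero proper subspace, their commutator has determinant $1$ on it, and $s(\gamma)=0$. So every tuple in $Z_s$ is irreducible, and generates the full matrix algebra. Since $p\nmid n$, it fixes no nonzero vector in $\mathfrak g^*\cong\mathfrak{sl}_n$. Hence $Z_s$ is smooth.

The group $PGL_n$ acts on the affine variety $Z_s$ with trivial scheme-theoretic stabilizers. For such an action of a reductive group, the quotient map is a principal bundle \cite[Proposition 8.2]{BR}. So $Z_s\git G$ is smooth, which gives (i).

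\emph{Case 2: $p\nmid|W|$.} Choose a finite $W$-stable set $\Xi$ of nonzero weights that contains the roots, and meets $X^{W'}$ for each subgroup $W'\leq W$ with $X^{W'}\neq0$. Take $s=\prod_{\lambda\in\Xi}(1-e^\lambda)$. Condition (ii) is automatic.

We claim that $Z_s$ is smooth. At a singular point we may conjugate so that $\gamma$ takes a value $t\in T$, which is regular because $s(t)\neq0$. As in the proof of (1), all the $A_i,B_i$ then lie in the group $H$ of \eqref{eq:stab}, for some nonzero $\xi\in X\otimes k$.

Since $p\nmid|W_\xi|$, averaging gives $(X\otimes k)^{W_\xi}=X^{W_\xi}\otimes k$. So $W_\xi$ fixes some $\lambda\in\Xi$. If $\langle\xi,\alpha^\vee\rangle=0$, then the reflection in $\alpha$ lies in $W_\xi$, and so $\langle\lambda,\alpha^\vee\rangle=0$. Therefore $H$ lies in the Levi subgroup whose roots are those orthogonal to $\lambda$, and whose Weyl group is the stabilizer of $\lambda$. The weight $\lambda$ extends to a character of this Levi subgroup. That character is trivial on the commutator $t$, contradicting $s(t)\neq0$.

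Let $N=N_G(T)$. The regular semisimple locus of $G$ is $G\times^NT_{\mathrm{reg}}$. Hence $Z_s=G\times^NY$, where $Y\subseteq Z_s$ is the scheme-theoretic preimage of $T$ under $\gamma$. It follows that $Y$ is smooth and $k[Z_s]^G=k[Y]^N$. The group $N$ is linearly reductive because $p\nmid|W|$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Choose a central isogeny $G\times T'\to G'$, with $G$ simply connected semisimple and $T'$ a torus. Its kernel $K$ is a finite diagonalizable group scheme, and $(G\times T')^{2g}\to(G')^{2g}$ is a $K^{2g}$-torsor. Write $Z_z$ and $M_z$ to show the dependence on $z$.

A $k$-point of $(G')^{2g}$ satisfies the surface relation exactly when its lifts lie in $Z_z\times(T')^{2g}$ for some $z\in\ker(G(k)\to G'(k))$. These finitely many subschemes are disjoint, reduced and $K^{2g}$-stable. So their quotients are the components of $\Hom(\pi_1\Sigma_g,G')_{\mathrm{red}}$, and the components of the character variety have coordinate rings
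\[
\big(k[M_z]\otimes k[(T')^{2g}]\big)^{K^{2g}} .
\]
Such a ring is a direct summand of a Laurent polynomial ring over $k[M_z]$, because $K$ is diagonalizable. Normality, Frobenius splitting and strong $F$-regularity all pass to Laurent polynomial rings and to direct summands.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:punctured}]
Let $Y=G^{2g+m}$ and $R=k[Y]^G$. Apply Lemma~\ref{lem:divide} to $\Tr$, with $\gamma_1,\gamma_2$ two of the coordinate projections. This gives $\Tr^\flat\colon R\to R^p$.

Let $\omega_1,\dots,\omega_r$ be the fundamental weights. For $c\in T/W$ put
\[
\epsilon_c=\prod_{i=1}^r\big(\chi_{\omega_i}-\chi_{\omega_i}(c)\big)^{p-1}.
\]
Then $\epsilon_c$ is $\chi=\chi_{(p-1)\rho}$ plus a combination of Weyl characters $\chi_\lambda$ with $\lambda$ of smaller height than $(p-1)\rho$. No such $\lambda$ has the form $(p-1)\rho+p\nu$ with $\nu$ dominant. So $\kappa(\epsilon_c)=1$, by the computation in the proof of Lemma~\ref{lem:schur}(4).

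Fix $(c_1,\dots,c_m,c)\in(T/W)^{m+1}$, and let $\epsilon=\epsilon_c(w)\prod_j\epsilon_{c_j}(C_j)$. We compute $\Tr^\flat(\epsilon)$ using $\gamma=w$; note that $\chi(w)\neq0$, since the image of $w$ contains $T$. Proposition~\ref{prop:formula} extends to $\phi=\epsilon_c\eta/\chi$ by linearity over $p$th powers. With Lemma~\ref{lem:schur}(4) it gives
\[
\Tr^\flat(\epsilon)=\Tr(\epsilon_c\eta)(w)\prod_j\kappa(\epsilon_{c_j})(C_j)=1 .
\]
So $\varphi(f)=\Tr^\flat(\epsilon f)^{1/p}$ is a Frobenius splitting of $R$.

By construction $\epsilon=\prod_lf_l^{p-1}$, where the $f_l$ generate the ideal of the chosen fiber. Since $f_l^p$ divides $\epsilon f_l$, we have $\varphi(f_lR)\subseteq f_lR$ for each $l$. Hence $\varphi$ descends to the fiber.
\end{proof}

\end{document}
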